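\documentclass[11pt]{article}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{amsmath,amssymb}

\newcommand{\A}{\mathcal{A}}
\newcommand{\St}{\mathcal{S}}
\newcommand{\I}{\mathrm{I}}
\newcommand{\id}{\mathbf{1}}
\newcommand{\mb}{\mathbf{b}}
\newcommand{\mc}{\mathbf{c}}
\newcommand{\mw}{\mathbf{w}}
\newcommand{\mk}{\mathbf{k}}
\newcommand{\ms}{\boldsymbol{\sigma}}
\newcommand{\md}{\boldsymbol{\delta}}
\newcommand{\stat}[2]{\par\medskip\noindent\textbf{#1}\qquad{\itshape #2}\par\medskip}
\newcommand{\prf}{\noindent\textbf{proof}\qquad}
\newcommand{\eop}{\par\nopagebreak\hfill\emph{q.e.d.}\par\medskip}
\newcommand{\step}[1]{\par\medskip\noindent$#1^{\circ}$\quad}

\title{Substructural Coherence by Deleting a Letter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Petri\'c's coherence theorems for relevant, affine and cartesian
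categories are derived from a single lemma. It expresses a canonical arrow
through the arrow that remains when one letter is deleted, and coherence
follows by induction on the number of letters. The only result assumed is
strictification of monoidal categories. Symmetric monoidal coherence is
not used, and is obtained as a special case.
\end{abstract}

\vspace{1em}
\noindent In \cite{P} Petri\'c proved that two canonical transformations
of a relevant, affine or cartesian category are equal if they have the
same type and the same graph. Each kind of category has its own
normalization procedure there. The relevant and affine cases are reduced
to Mac~Lane's theorem on symmetric monoidal categories \cite{ML63}, the
former by rewriting trees of diagonals and then removing the crossings of
equal letters. The cartesian case goes through a second axiomatization.
Another route is to use a presentation of the category of finite functions,
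that is, of the PROP for commutative monoids (see \cite{Lack,FS}). Such
presentations are obtained by reducing diagrams to canonical forms
\cite{B,L}, or by combining the presentations of the symmetric groups and
of monotone functions \cite{G}.

The proof below treats all the kinds at once, and it needs no trees, no
rewriting system and no facts about symmetric groups. Given a letter $p$,
let $B'$ be the word $B$ with $p$ deleted. Three recursive clauses define
an arrow $d_B:pB'\to B$ that puts $p$ back, and we show that
\[ f\circ d_B=d_C\circ(\id_p\cdot f') \]
for canonical $f:B\to C$, where $f'$ is $f$ with $p$ deleted. This has to
be checked only for a generator acting at the left end of a word, and
there it comes down to an axiom. If $p$ occurs in $B$ only in the first
place, then $d_B$ is an identity, so $f$ is determined by $f'$, which
involves one letter fewer.

The passage to domains without repeated letters and the decomposition
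into factors are taken from \cite{P}. The closest relatives of $d_B$ that
we know are the stairs in Lafont's canonical forms \cite{L}, which are also
built one strand at a time. The clauses for $d_B$ follow the pattern of
abstraction of a variable in combinatory logic (see \cite{DP} for
substructural categorial versions). Deriving coherence from the naturality
of a recursively defined arrow is the method of \cite{BD} for monoidal
categories, and permutations are compared letter by letter in
\cite[Section~12]{GJ}.

\section{Four kinds of categories}

We recall the definitions of \cite{P}. A monoidal category has a
multiplication $\cdot$, a unit $\I$ and natural isomorphisms
\[ \mb_{A,B,C}:A\cdot(B\cdot C)\to(A\cdot B)\cdot C,\qquad
   \ms_A:\I\cdot A\to A,\qquad \md_A:A\cdot\I\to A, \]
subject to the usual equations. It is \emph{strict} if these isomorphisms
are identities. It is \emph{symmetric monoidal} if it comes with a natural
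$\mc_{A,B}:A\cdot B\to B\cdot A$ such that
\begin{gather*}
\mc_{B,A}\circ\mc_{A,B}=\id,\qquad \ms_A\circ\mc_{A,\I}=\md_A,\\
\mb_{C,A,B}\circ\mc_{A\cdot B,C}\circ\mb_{A,B,C}
 =(\mc_{A,C}\cdot\id_B)\circ\mb_{A,C,B}\circ(\id_A\cdot\mc_{B,C}).
\end{gather*}
A \emph{relevant} category is a symmetric monoidal category with a natural
$\mw_A:A\to A\cdot A$ such that
\begin{gather*}
\mb_{A,A,A}\circ(\id_A\cdot\mw_A)\circ\mw_A=(\mw_A\cdot\id_A)\circ\mw_A,
\qquad \mc_{A,A}\circ\mw_A=\mw_A,\\
\ms_\I\circ\mw_\I=\id,\qquad
\mc^m_{A,B,A,B}\circ\mw_{A\cdot B}=\mw_A\cdot\mw_B,
\end{gather*}
where
$\mc^m_{A,B,C,D}=\mb\circ(\id_A\cdot(\mb^{-1}\circ(\mc_{B,C}\cdot\id_D)
\circ\mb))\circ\mb^{-1}$ exchanges the two middle objects. An
\emph{affine} category is a symmetric monoidal category with a natural
$\mk_A:A\to\I$ such that $\mk_\I=\id$; this makes $\I$ terminal. A
\emph{cartesian} category has both structures, related by
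\[ \ms_A\circ(\mk_A\cdot\id_A)\circ\mw_A=\id_A
   =\md_A\circ(\id_A\cdot\mk_A)\circ\mw_A. \]

One of these four kinds is fixed from now on. We say that $\mw$ or $\mk$
is \emph{available} if it belongs to the definition of that kind. So both
are available only in the cartesian case.

In a strict category we write $AB$ for $A\cdot B$, and in a product of
arrows we write $A$ for $\id_A$. The equations above then give the
following, as far as the arrows in them are available.
\begin{gather}
\mc_{A,\I}=\mc_{\I,A}=\id,\qquad
\begin{aligned}
\mc_{AB,C}&=(\mc_{A,C}\cdot B)\circ(A\cdot\mc_{B,C}),\\
\mc_{A,BC}&=(B\cdot\mc_{A,C})\circ(\mc_{A,B}\cdot C),
\end{aligned}\label{hex}\\
\mw_\I=\mk_\I=\id,\qquad
\mw_{AB}=(A\cdot\mc_{A,B}\cdot B)\circ(\mw_A\cdot\mw_B),\qquad
\mk_{AB}=\mk_A\cdot\mk_B,\label{split}\\
(\mw_A\cdot A)\circ\mw_A=(A\cdot\mw_A)\circ\mw_A,\label{ass}\\
\mc_{A,A}\circ\mw_A=\mw_A,\label{com}\\
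(\mk_A\cdot A)\circ\mw_A=\id=(A\cdot\mk_A)\circ\mw_A.\label{unit}
\end{gather}

\section{Canonical transformations and their graphs}

A \emph{shape} is an expression built from $\Box$ and $\I$ with the
operation $\cdot$. A shape $F$ with $m$ boxes defines a functor
$\A^m\to\A$ for every monoidal category $\A$. For shapes $F$, $G$, $H$,
the \emph{primitive terms} are
\[ \id_F,\quad \ms_F^{\pm1},\quad \md_F^{\pm1},\quad
   \mb_{F,G,H}^{\pm1},\quad \mc_{F,G}, \]
together with $\mw_F$ and $\mk_F$ when available. \emph{Terms} are built
from these by $\cdot$ and $\circ$. The \emph{type} $F\to G$ of a term is a
pair of shapes, and composition requires the shapes to match.\footnote{The
proofs of \cite{P} treat types in this way too. One cannot identify shapes
that merely define the same functor. The category of integer matrices is
cartesian with the negatives of the usual projections, and there
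$\I\cdot\Box$ and $\Box$ define the same functor, while $\ms=-\id$.}

Let $\alpha:F\to G$ be a term, with $m$ boxes in $F$ and $n$ in $G$. Its
\emph{graph} $\Gamma:\{1,\dots,n\}\to\{1,\dots,m\}$ sends each box of $G$
to the box of $F$ it comes from. Thus the graph of $\mc_{F,G}$ exchanges
two blocks, that of $\mw_F$ sends both copies of a box to the original,
that of $\mk_F$ is empty, and the other primitive terms have identity
graphs. Graphs are put side by side for $\cdot$ and composed for $\circ$.
In a category $\A$ of our kind, $\alpha$ denotes a \emph{canonical
transformation}, the family of arrows
\[ \alpha(A_1,\dots,A_m):F(A_1,\dots,A_m)\to
   G(A_{\Gamma(1)},\dots,A_{\Gamma(n)}), \]
which is natural in $A_1,\dots,A_m$. The category $\A$ is \emph{coherent}
if any two terms with the same type and graph denote the same family. We
shall prove the following statement, which consists of Theorems 1, 2 and 3
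of \cite{P} and the symmetric monoidal theorem of \cite{ML63}.

\stat{Theorem}{All symmetric monoidal, relevant, affine and cartesian
categories are coherent.}

\section{Strict categories and chains}

This section contains two routine preparations. For the first (compare
\cite{FS}) we use the strictification theorem
\cite[Section XI.3, Theorem 1]{ML98}: \emph{for every monoidal category
$\A$ there are a strict monoidal category $\St$ and a strong monoidal
functor $\Phi:\St\to\A$ that is an equivalence of categories.} It involves
none of $\mc$, $\mw$ and $\mk$.

\stat{Lemma 1}{If the strict categories of our kind are coherent, then so
are all categories of that kind.}

\prf Let $\A$ be of our kind, and take $\Phi:\St\to\A$ as above, with
structural isomorphisms $\varphi:\Phi X\cdot\Phi Y\to\Phi(XY)$ and
$\varphi_0:\I\to\Phi\I$. As $\Phi$ is full and faithful, the equations
\[ \Phi\mc_{X,Y}=\varphi\circ\mc_{\Phi X,\Phi Y}\circ\varphi^{-1},\qquad
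   \Phi\mw_X=\varphi\circ\mw_{\Phi X},\qquad
   \Phi\mk_X=\varphi_0\circ\mk_{\Phi X} \]
define natural transformations in $\St$ (the last two when available). For
a shape $F$ and a tuple $X$ of objects of $\St$, let
$\varphi_F:F(\Phi X)\to\Phi F(X)$ be the isomorphism given by
$\varphi_\Box=\id$, $\varphi_\I=\varphi_0$ and
$\varphi_{F\cdot G}=\varphi\circ(\varphi_F\cdot\varphi_G)$. Every term
$\alpha:F\to G$ satisfies
\[ \Phi(\alpha(X))\circ\varphi_F=\varphi_G\circ\alpha(\Phi X). \]
For a primitive term this follows from its naturality in $\A$, together
with the equations just displayed or those of a monoidal functor. The
property is preserved by $\circ$, and by $\cdot$ since $\varphi$ is
natural.

So two terms with the same type and graph agree at $X$ iff they agree at
$\Phi X$. Each defining equation of Section 1 equates two such terms,
and hence $\St$ is of our kind. By hypothesis it is coherent. Therefore any
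two such terms agree at all tuples $\Phi X$. By naturality they agree
everywhere, since each object of $\A$ is isomorphic to a value of $\Phi$.
\eop

Until the end of Section 4, $\A$ is strict. Take a set of \emph{letters},
each naming an object of $\A$; different letters may name the same object.
A word names the product of the objects named by its letters, and $\I$ is
the empty word. A \emph{factor} is an expression $U\cdot g\cdot V$, where
$U$ and $V$ are words and the \emph{head} $g$ is one of
\[ \mc_{x,y}:xy\to yx,\qquad \mw_x:x\to xx,\qquad \mk_x:x\to\I \]
for letters $x$ and $y$ (the last two when available). If $g:D\to E$, the
factor goes from the word $UDV$ to the word $UEV$. A \emph{chain}
$f:B\to C$ is a finite sequence of factors leading from the word $B$ to the
word $C$. It denotes their composite in $\A$, which is an identity if the
sequence is empty. \emph{Equations involving chains always mean equality
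of arrows in $\A$.}

\stat{Lemma 2}{Let $\alpha$ be a term with graph
$\Gamma:\{1,\dots,n\}\to\{1,\dots,m\}$, and let $x_1,\dots,x_m$ be any
letters. Then $\alpha(x_1,\dots,x_m)$ is denoted by a chain
$x_1\dots x_m\to x_{\Gamma(1)}\dots x_{\Gamma(n)}$.}

\prf We use induction on $\alpha$. Equations (\ref{hex}) and (\ref{split})
break $\mc$, $\mw$ and $\mk$ into factors, and the other primitive terms
denote identities. Chains are closed under composition and under
multiplication by a word on either side. This covers products too, because
$f\cdot h=(f\cdot\id)\circ(\id\cdot h)$.
\eop

\section{Coherence by deleting a letter}

Fix a letter $p$. In what follows $q$ is a letter other than $p$, and $x$
is an arbitrary letter. For a word $B$, let $B'$ be the result of deleting
all occurrences of $p$. For a chain $f:B\to C$, define the chain
$f':B'\to C'$ by dropping the factors whose heads contain $p$, and
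replacing every other factor $U\cdot g\cdot V$ by $U'\cdot g\cdot V'$.
This is a chain, since the domain and codomain of a dropped factor become
the same word when $p$ is deleted. Deletion is an operation on
expressions, and we never need it to respect equality in $\A$.

Call a word \emph{admissible} if $p$ occurs in it exactly once, or more
than once and $\mw$ is available, or not at all and $\mk$ is available.
Only $\mw_p$ raises the number of occurrences of $p$, and only $\mk_p$
lowers it. So a chain that starts at an admissible word passes through
admissible words only.

Put $t_p=\mw_p$ and $t_q=\mc_{p,q}$, so that $t_x:px'\to xp$. For
admissible words $B$ we define arrows $d_B:pB'\to B$ by recursion:
\begin{align}
d_\I&=\mk_p,\notag\\
d_{pV}&=\id &&\text{if $p$ does not occur in $V$},\label{stop}\\
d_{xV}&=(x\cdot d_V)\circ(t_x\cdot V') &&\text{in all other cases}.
\label{go}
\end{align}
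In the last clause, admissibility of $xV$ ensures that $V$ is admissible
and that $t_x$ is available. In words, $p$ travels to the right, leaves a
copy wherever one is required, and stops at the last such place.

If $p$ does not occur in $U$ and $V$ is admissible, then induction on $U$
with (\ref{hex}) gives
\begin{equation}\label{pass}
d_{UV}=(U\cdot d_V)\circ(\mc_{p,U}\cdot V').
\end{equation}
When $\mk$ is available we may take $V=\I$, and naturality of $\mc$ gives,
for such $U$,
\begin{equation}\label{none}
d_U=(U\cdot\mk_p)\circ\mc_{p,U}=\mk_p\cdot U.
\end{equation}
It follows that \emph{equation \textup{(\ref{go})} holds whenever its
right-hand side is defined}. Indeed, the only new case is $x=p$ with no
$p$ in $V$. Then both $\mw$ and $\mk$ are available, and the right-hand
side is $((p\cdot\mk_p)\circ\mw_p)\cdot V=\id$ by (\ref{none}) and
(\ref{unit}).

\stat{Lemma 3}{If $B$ is admissible and $f:B\to C$ is a chain, then
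$f\circ d_B=d_C\circ(p\cdot f')$.}

\prf The assertion holds for empty chains and is preserved by composition,
so let $f$ be a factor $U\cdot g\cdot V$. We use induction on the length
of $U$. Steps $1^\circ$ and $2^\circ$ form the basis.

\step{1} Let $f=g\cdot V$, where the head $g:D\to E$ does not contain $p$.
By (\ref{pass}), the two sides of the assertion are
$(E\cdot d_V)\circ(u\cdot V')$, with $u=(g\cdot p)\circ\mc_{p,D}$ on the
left and $u=\mc_{p,E}\circ(p\cdot g)$ on the right. They are equal by
naturality of $\mc$.

\step{2} Let $f=g\cdot V$, where the head $g:D\to E$ contains $p$. Now
$f'$ is empty. For the heads $\mw_p$, $\mk_p$ and $\mc_{p,q}$ we need
\[ (\mw_p\cdot V)\circ d_{pV}=d_{ppV},\qquad
   (\mk_p\cdot V)\circ d_{pV}=d_V,\qquad
   (\mc_{p,q}\cdot V)\circ d_{pqV}=d_{qpV}. \]
If $p$ does not occur in $V$, both sides of each equation are $g\cdot V$,
by (\ref{stop}), (\ref{go}) and (\ref{none}). If it does, then (\ref{go})
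again turns both sides into $(E\cdot d_V)\circ(u\cdot V')$, with $u$ as
follows.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c}
g & u\text{ on the left} & u\text{ on the right}\\ \hline
\mw_p & (\mw_p\cdot p)\circ\mw_p & (p\cdot\mw_p)\circ\mw_p\\
\mk_p & (\mk_p\cdot p)\circ\mw_p & \id_p\\
\mc_{p,q} & (\mc_{p,q}\cdot p)\circ(p\cdot\mc_{p,q})\circ(\mw_p\cdot q)
          & (q\cdot\mw_p)\circ\mc_{p,q}
\end{array}
\]
The first row is (\ref{ass}) and the second is (\ref{unit}). In the third,
the left entry is $\mc_{pp,q}\circ(\mw_p\cdot q)$ by (\ref{hex}), and this
equals the right entry by naturality of $\mc$.

The case of $\mc_{q,p}$ follows from that of its inverse $\mc_{p,q}$. For
$\mc_{p,p}$ we need $(\mc_{p,p}\cdot V)\circ d_{ppV}=d_{ppV}$. This follows
from (\ref{com}), because we have just shown that
$d_{ppV}=(\mw_p\cdot V)\circ d_{pV}$.

\step{3} Let $f=x\cdot h$ for a factor $h:D\to E$, so that
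$f'=x'\cdot h'$. If $x=p$ and $p$ does not occur in $D$, then it does not
occur in $E$ either; so $d_B$ and $d_C$ are identities, $f'=h$, and the
assertion holds. Otherwise $D$ and $E$ are admissible and $t_x$ is
available. Hence (\ref{go}) holds for both $xD$ and $xE$, and the induction
hypothesis gives
\begin{align*}
f\circ d_{xD}&=(x\cdot(h\circ d_D))\circ(t_x\cdot D')\\
 &=(x\cdot d_E)\circ(xp\cdot h')\circ(t_x\cdot D')\\
 &=(x\cdot d_E)\circ(t_x\cdot E')\circ(px'\cdot h')
  \;=\;d_{xE}\circ(p\cdot f').
\end{align*}
\eop

\noindent\textbf{Example}\qquad The arrow
$h=(q\cdot(\mw_{pp}\circ\mw_p))\circ\mc_{p,q}:pq\to qpppp$ is the strict
form of the running example in the proof of Lemma 4 of \cite{P}. All the
heads in its chain contain $p$, so $h'$ is empty. Since $d_{pq}=\id$,
Lemma 3 gives at once
\[ h=d_{qpppp}=(qpp\cdot\mw_p)\circ(qp\cdot\mw_p)\circ(q\cdot\mw_p)
   \circ\mc_{p,q}. \]

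\stat{Lemma 4}{If no letter is repeated in the word $B$, then any two
chains $f,h:B\to C$ denote the same arrow.}

\prf We use induction on the length of $B$. No factor starts at the empty
word, so for $B=\I$ both chains are empty. Otherwise take for $p$ the first
letter of $B$. Then $B$ is admissible and $d_B=\id$ by (\ref{stop}). The
induction hypothesis applies to $f',h':B'\to C'$, and Lemma 3 gives
\[ f=d_C\circ(p\cdot f')=d_C\circ(p\cdot h')=h. \]
\eop

\noindent\textbf{proof of the Theorem}\qquad By Lemma 1 we may assume that
$\A$ is strict. Let $\alpha$ and $\beta$ be terms with the same type and
the same graph $\Gamma$. Given objects $A_1,\dots,A_m$, name them by
distinct letters $p_1,\dots,p_m$. By Lemma 2, both
$\alpha(A_1,\dots,A_m)$ and $\beta(A_1,\dots,A_m)$ are denoted by chains
$p_1\dots p_m\to p_{\Gamma(1)}\dots p_{\Gamma(n)}$. By Lemma 4 they are
equal.
\eop

\section{Consequences for the free categories}

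The results on free categories in \cite[Section 8]{P} now follow as they do
there. Let $\mathcal{C}$ be the free category of one of our kinds on a set
of letters; these categories are called \textbf{SyMon}, \textbf{Rel},
\textbf{Aff} and \textbf{Cart}. Replacing letters by boxes turns an
expression for an arrow of $\mathcal{C}$ into a term of Section 2, and the
arrow is a component of the transformation that this term denotes. By the
graph of the expression we mean the graph of this term.

\stat{Corollary}{Two expressions with the same domain and codomain denote
the same arrow of $\mathcal{C}$ iff they have the same graph. The
structure-preserving functors that fix the letters, from
\textup{\textbf{SyMon}} to \textup{\textbf{Rel}} and
\textup{\textbf{Aff}} and from these to \textup{\textbf{Cart}}, are
faithful.}

\prf If the graphs coincide, apply the Theorem to $\mathcal{C}$. For the
converse, the two sides of each defining equation of $\mathcal{C}$,
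including the categorial, functorial and naturality equations, have the
same graph, and equality of graphs is preserved by $\cdot$ and $\circ$.
Finally, the functors in question change neither objects nor graphs.
\eop

\end{document}
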